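\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{Free transmission problems without monotonicity formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\div{\mathrm{div}}
\def\dist{\mathrm{dist}}
\def\Lip{\mathrm{Lip}\,}
\def\R{\mathbb{R}}
\def\F{\mathscr{F}}
\def\Hs{\mathcal{H}^{n-1}}
\def\e{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study sign changing minimizers of cavitation type functionals in which each phase has its own elliptic matrix. For bounded measurable matrices we prove that the Lipschitz estimate along the free boundary holds in $L^1(\Hs)$, and that the free boundary is rectifiable with locally finite measure. The estimate can fail in every $L^p$, $p>1$, and on sets of dimension $n-1$. Our main result concerns H\"older continuous matrices with an arbitrary anisotropic jump. In every dimension, the free boundary is of class $C^{1,\gamma'}$ and the minimizer is locally Lipschitz outside a closed set of Minkowski dimension at most $n-2-\delta$, for a universal $\delta>0$. The proof uses neither a monotonicity formula nor an a priori gradient bound.
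\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open, and let $A_+$, $A_-$ be symmetric measurable matrices with
\begin{equation}\label{ellip}
\lambda\,\mathrm{Id}\le A_\pm(x)\le\Lambda\,\mathrm{Id}.
\end{equation}
For a measurable function $Q$ with $0<Q_0\le Q\le Q_1$, we consider the functional
\begin{equation}\label{func}
\F(u)=\int\Big\{\ip{A_+\nabla u^+}{\nabla u^+}+\ip{A_-\nabla u^-}{\nabla u^-}+Q\,\chi_{\{u>0\}}\Big\}\,dx .
\end{equation}
A \emph{minimizer} is a function $u\in H^1_{\rm loc}(\Omega)$, of arbitrary sign, which minimizes $\F$ in every ball $B\Subset\Omega$ among the functions in $u+H^1_0(B)$. Its free boundary is $\Gamma=\partial\{u>0\}\cap\Omega$. Writing $L_\pm=\div(A_\pm\nabla\,\cdot)$, a minimizer formally satisfies
$$
L_\pm u=0\ \text{ in }\{\pm u>0\},\qquad
\ip{A_+\nabla u^+}{\nabla u^+}-\ip{A_-\nabla u^-}{\nabla u^-}=Q\ \text{ on }\Gamma .
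$$
This is the free transmission problem of Amaral and Teixeira \cite{AT}. It models a material, such as melting ice, whose conductivity changes with its phase.

\medskip

When $A_+=A_-$ is H\"older continuous, the theory is well developed \cite{AC,ACF,C,DFS}. Its starting point is the Alt--Caffarelli--Friedman monotonicity formula, which gives Lipschitz bounds and hence blow-up limits. This tool is lost when the medium is discontinuous. It is also lost when $A_+$ and $A_-$ are not proportional, even if they are constant: Soave and Terracini \cite{ST} showed that the formula may then hold only with a smaller exponent.

For measurable media, dos Prazeres and Teixeira \cite{PT} proved that \emph{nonnegative} minimizers grow linearly from every free boundary point, and deduced that $\dim\Gamma\le n-\varsigma$ for some $\varsigma>0$. For two phases they needed an a priori control of $u^-$, and they singled out the Lipschitz estimate along the free boundary as an important open problem. Existence, H\"older continuity and nondegeneracy are proved in \cite{AT}, together with almost Lipschitz estimates when the jump $A_+-A_-$ is small. Finiteness of the perimeter of the positive phase was studied by Shrivastava \cite{Sh}. For large anisotropic jumps, Caffarelli, De Silva and Savin \cite{CDS} obtained Lipschitz continuity and classified global solutions in the plane. In higher dimensions, for a different transmission law, Andersson and Mikayelyan \cite{AM} proved regularity of the interface near almost every point with respect to the flux measure. We know of no estimate for the dimension of the singular set of \eqref{func} with $n\ge3$ and general $A_\pm$.

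\medskip

Our first two theorems determine in which sense the Lipschitz estimate along the free boundary is true in measurable media. For $\xi\in\Gamma$ set
$$
\Lip u(\xi)=\limsup_{r\to0}\frac1r\sup_{B_r(\xi)}|u| .
$$

\begin{theorem}\label{T1}
Let $u$ be a minimizer of \eqref{func}. Then $\Lip u\ge c\sqrt{Q_0}$ on $\Gamma$, and for every ball $B_{2r}(Z)\Subset\Omega$,
\begin{equation}\label{L1}
\int_{\Gamma\cap B_r(Z)}\Lip u\;d\Hs\le C\,r^{n-2}\sup_{B_{2r}(Z)}|u| ,
\end{equation}
where $c,C>0$ depend only on $n,\lambda,\Lambda$. Thus $\Gamma$ has locally finite $\Hs$ measure and $u$ is Lipschitz at $\Hs$-almost every point of $\Gamma$. Moreover, $\Gamma$ coincides with the reduced boundary of $\{u>0\}$ up to an $\Hs$-null set, so it is rectifiable.
\end{theorem}

\begin{theorem}\label{T2}
Let $p>1$, and let $E\subset\R$ have Lebesgue measure zero. Each of the following properties occurs for a minimizer in $B_1$ with $A_+=A_-$ measurable and uniformly elliptic, $Q\equiv1$ and $\Gamma=\{x_n=0\}\cap B_1$:
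\begin{itemize}
\item[(a)] $\Lip u\notin L^p_{\rm loc}(\Gamma)$;
\item[(b)] $\Lip u=\infty$ at every point of $\Gamma$ with $x_1\in E$.
\end{itemize}
\end{theorem}

The everywhere estimate of \cite{PT} is therefore false for two phases, and the exceptional set can have dimension $n-1$. Our main result says that, in H\"older media, the exceptional set has codimension larger than two, however different the two phases are.

\begin{theorem}\label{T3}
Let $A_\pm,Q\in C^{0,\gamma}(\Omega)$, $0<\gamma<1$, and let $u$ be a minimizer of \eqref{func}. There are $\delta\in(0,\frac12)$ and $\gamma'\in(0,1)$, depending only on $n,\lambda,\Lambda,\gamma$, and a relatively closed set $\Sigma\subset\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma\setminus\Sigma$ is a $C^{1,\gamma'}$ hypersurface, and $u$ is locally Lipschitz in $\Omega\setminus\Sigma$.
\item[(ii)] Let $Z\in\Gamma$, $B_r(Z)\Subset\Omega$, $r\le r_0$, and $m=r^{-1}\sup_{B_r(Z)}|u|$. For $0<t<r$,
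$$
\big|\{x:\dist(x,\Sigma\cap B_{r/2}(Z))<t\}\big|\le C\,m^2\,r^{n-2-\delta}\,t^{2+\delta}.
$$
In particular $\dim_{\mathcal H}\Sigma\le n-2-\delta$ if $n\ge3$, and $\Sigma=\emptyset$ if $n=2$.
\item[(iii)] In the same balls, $\|\nabla u\|_{L^p(B_{r/8}(Z))}\le C\,m\,r^{n/p}$, where $p=\frac{2n}{n-2-\delta}$ if $n\ge3$, and $p=\infty$ if $n=2$.
\end{itemize}
The constants $r_0,C>0$ depend also on $Q_0$ and on the H\"older seminorms of the coefficients.
\end{theorem}

Note that the exponent in (iii) stays above $\frac{2n}{n-2}$ for every ellipticity ratio. We do not claim that $2+\delta$ is the optimal codimension, and we make no assertion about Lipschitz continuity at the points of $\Sigma$.

\medskip

The result closest to Theorem \ref{T3} is the recent theorem of De Rosa, Neumayer and Yu \cite{DNY}. It bounds the codimension of the singular set below by $2+\eta$ for \emph{one-phase} minimizers of $\int\Phi(\nabla u)+\chi_{\{u>0\}}$, with $\Phi$ uniformly convex. Their proof uses the Lipschitz bound, the second variation on smooth free boundaries, and a continuity method in $\Phi$ going back to Schoen, Simon and Almgren \cite{SSA}. In our problem the first ingredient is missing. Worse, when $u$ grows faster than linearly, its normalized blow-ups solve the problem with $Q=0$, for which there is no nondegeneracy.

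We get around this by counting singular balls with the weight $r^{-4}\int_{B_r}u^2$. For constant coefficients, comparing $u$ with its translates shows that $L_\pm|\nabla u|$ is bounded in $H^{-1}(\{u\ne0\})$. This needs no regularity of $\Gamma$. At a singular point, either the weight drops sharply at the next scale, or $L_\pm|\nabla u|$ carries a definite part of it at a definite distance from $\{u=0\}$. Contributions of different scales are then almost orthogonal, so the weights are summable. The resulting covering property is stable under perturbations of the coefficients and can be iterated.

Several ideas are borrowed. The comparison with translates is due to Savin and Valdinoci \cite{SV}; see also \cite{CSV}. The estimate it produces is a weak form of the Sternberg--Zumbrun inequality \cite{SZ}. Gaining $\delta$ by compactness is in the spirit of an argument of Almgren and White recalled in \cite{DNY}. The improvement of flatness in Section \ref{S5} is of a known type \cite{DS,DFS,DSS}. We prove it, using a Weierstrass field, because we need it for two divergence form operators and uniformly as $Q$ or $u^-$ degenerates. The media in Theorem \ref{T2} come from the Beurling--Ahlfors extension \cite{BA}, as in the work of Caffarelli, Fabes and Kenig \cite{CFK}.

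\section{Preliminaries}

Constants are \emph{universal} if they depend only on $n,\lambda,\Lambda$ and, in Sections \ref{S5} and \ref{S6}, on $\gamma$. If $u$ is a minimizer, then $u(Z+rx)/(\kappa r)$ is a minimizer for the coefficients $A_\pm(Z+rx)$ and $\kappa^{-2}Q(Z+rx)$. Limits of such rescalings may have $Q\equiv0$. We allow this case for auxiliary minimizers, and we then \emph{define} $\Gamma(u)=\{u=0\}$.

The next lemma is essentially contained in \cite{AT}.

\begin{lemma}\label{basic}
Let $u$ be a minimizer in $B_1$, and let $0<r<1$.
\begin{itemize}
\item[(a)] The distributions $\mu_\pm=L_\pm u^\pm$ are nonnegative measures. Consequently
$$\sup_{B_r}u^\pm+\|\nabla u^\pm\|_{L^2(B_r)}\le C_r\|u^\pm\|_{L^2(B_1)}.$$
\item[(b)] $\|u\|_{C^{0,a_0}(B_r)}\le C_r(\|u\|_{L^2(B_1)}+\sqrt{Q_1})$ for a universal $a_0\in(0,1)$.
\item[(c)] $L_+u=0$ in $\{u>0\}$, and $L_-u=0$ in the interior of $\{u\le0\}$.
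\item[(d)] If $x\in\overline{\{u>0\}}$ and $B_s(x)\subset B_1$, then $\sup_{B_s(x)}u^+\ge c\sqrt{Q_0}\,s$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the competitors $(u^+-t\varphi)^+-u^-$ and $u^+-(u^--t\varphi)^+$, with $\varphi\ge0$, and let $t\downarrow0$. Neither enlarges the positive phase. The estimates are De Giorgi's and Caccioppoli's for subsolutions. For (b), note that $u$ is a quasi-minimum of $\int|\nabla u|^2+Q_1$ and apply \cite[Chapter 7]{G}. For (c), compare $u$ with its $L_\pm$-harmonic replacement in a ball.

For (d), let $m(s)=s^{-1}\sup_{B_s(x)}u^+$. Let $\zeta\ge0$ be a cutoff vanishing in $B_{s/2}(x)$ and equal to $1$ outside $B_{3s/4}(x)$. Comparison with $\min\{u,s\,m(s)\zeta\}$ in $B_s(x)$ gives
$$Q_0\,|\{u>0\}\cap B_{s/2}(x)|\le C\,m(s)^2s^n.$$
By (a), $m(s/4)\le C\,m(s)^2/\sqrt{Q_0}$. If $m(s)\le\sqrt{Q_0}/C$, then $m(4^{-k}s)$ is bounded and so $u^+(x)=0$. This proves (d) when $u(x)>0$, and the general case follows by continuity.
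\end{proof}

\begin{lemma}[Compactness]\label{comp}
Let $u_j$ be minimizers in a ball $B$, bounded in $L^2(B)$, whose coefficients converge uniformly to constants. A subsequence converges locally uniformly to a minimizer $u$ for the limit coefficients. If $\xi_j\in\Gamma(u_j)$ and $\xi_j\to\xi\in B$, then $\xi\in\Gamma(u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$, and the energy is lower semicontinuous along it. We may assume that the measures $(|\nabla u_j|^2+|\nabla u|^2+1)\,dx$ converge weakly. Let $v=u$ outside a ball $B'\Subset B$. Choose a sphere in $B$ surrounding $\overline{B'}$ that is not charged by the limit measure, and a cutoff $\zeta$ passing from $1$ to $0$ in a thin annulus around it. Compare $u_j$ with $\zeta v+(1-\zeta)u_j$. As $j\to\infty$, the energy of this competitor in the annulus is bounded by a multiple of the limit measure of the closed annulus, which is arbitrarily small. Hence $\F(u)\le\F(v)$.

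Finally $u(\xi)=0$, and if the limit $Q$ is positive, then Lemma \ref{basic}(d) passes to the limit.
\end{proof}

\section{The Lipschitz estimate along the free boundary}

Here we prove Theorem \ref{T1}. The coefficients are merely measurable. For a measure $\mu$, write $\Theta(\mu,\xi)=\limsup_{s\to0}s^{1-n}\mu(B_s(\xi))$.

\begin{lemma}\label{pot}
If $u(\xi)=0$, then $\Lip u^\pm(\xi)\le C\,\Theta(\mu_\pm,\xi)$.
\end{lemma}

\begin{proof}
Let $w=u^\pm$, $\mu=\mu_\pm$, and let $h\ge w$ be the $L_\pm$-harmonic replacement of $w$ in $B_r(\xi)$. Almost everywhere, $h-w$ is the Green potential of $\mu$. By \cite{LSW}, the Green function is at most $C\int_{|x-y|}^{4r}s^{1-n}ds$. This kernel is superharmonic in $x$, and $h-w$ is continuous. Averaging over small balls around $\xi$, we get
$$
h(\xi)=h(\xi)-w(\xi)\le C\int_0^{4r}\frac{\mu(B_s(\xi))}{s^{n-1}}\,ds\le Cr\sup_{s<4r}\frac{\mu(B_s(\xi))}{s^{n-1}} .
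$$
By Harnack's inequality, $\sup_{B_{r/2}(\xi)}w\le Ch(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The lower bound is Lemma \ref{basic}(d). Let $\mu=\mu_++\mu_-$. A Borel set $S\subset\{\Theta(\mu,\cdot)\ge t\}$ satisfies $t\,\Hs(S)\le C\mu(S)$, by \cite[Theorem 2.56]{AFP}. Hence $\{\Theta(\mu,\cdot)=\infty\}$ is $\Hs$-null. Summing over the sets $\{2^k\le\Theta(\mu,\cdot)<2^{k+1}\}$ and using Lemma \ref{pot}, we bound the left side of \eqref{L1} by $C\mu(B_r(Z))$. Testing $\mu_\pm$ with a cutoff and using Caccioppoli's inequality gives \eqref{L1}.

It follows that $\{u>0\}$ has locally finite perimeter. By Federer's theorem \cite[Theorem 3.61]{AFP}, it remains to show that $\{u>0\}$ and $\{u\le0\}$ both have positive upper density at each $\xi\in\Gamma$ with $\Lip u(\xi)<\infty$. Take $\xi=0$, so that $|u|\le Mr$ in $B_r$ for small $r$. By Lemma \ref{basic}(a) and (d),
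$$
cQ_0r^2\le\sup_{B_{r/2}}(u^+)^2\le CM^2r^{2-n}|\{u>0\}\cap B_r| ,
$$
which settles the first set.

Suppose that $\{u\le0\}$ has density zero. Then $\int_{B_r}|\nabla u^-|^2=o(r^n)$ by Caccioppoli's inequality. Compare $u$ with $u+\varphi$, where $\varphi=\tau r\zeta$, $\tau>0$, and $\zeta\ge0$ is a standard cutoff in $B_r$ equal to $1$ in $B_{r/2}$. On $\{u>0\}$ the integrand changes by $2\ip{A_+\nabla u}{\nabla\varphi}+\ip{A_+\nabla\varphi}{\nabla\varphi}$. On $\{u\le0\}$ the new integrand is at most $2\Lambda(|\nabla u^-|^2+|\nabla\varphi|^2)+Q_1$. Therefore
$$2\tau r\,\mu_+(B_{r/2})\le C\tau^2r^n+o(r^n).$$
Since $\tau$ is arbitrary, $\Theta(\mu_+,0)=0$. This contradicts Lemmas \ref{pot} and \ref{basic}(d).
\end{proof}

\section{Optimality in discontinuous media}

For a weight $w$ on $\R$, let $w_t(s)$ be its average over $(s-t,s+t)$. Recall that $w$ belongs to the Muckenhoupt class $\mathcal A_2$ if $w_t\,(1/w)_t$ is bounded. In that case $w$ and $1/w$ are doubling.

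\begin{lemma}\label{example}
For each $w\in\mathcal A_2$ with $w\ge1$, there is a minimizer $u$ in $B_1$, with $A_+=A_-$ uniformly elliptic and $Q\equiv1$, which has the sign of $x_n$ and satisfies $u(x)\ge c\,x_n\,w_{x_n}(x_1)$ for $x_n>0$.
\end{lemma}

\begin{proof}
All constants here may depend on $w$. Write $s=x_1$, $t=x_n$. For $t>0$ set
$$h(s,t)=\int(1-|y|/t)^+\,w(s+y)\,dy,$$
and extend $h$ as an odd function of $t$. For $t>0$, the doubling property gives
$$
h\approx t\,w_t,\qquad \partial_th=\frac1{t^2}\int_{-t}^t|y|\,w(s+y)\,dy\approx w_t,\qquad|\partial_sh|\le2w_t .
$$
It also gives $w_t\le Ct^{\eta-1}$ in $B_1$ for some $\eta>0$. Since $\int_{-1}^1w_t\,ds\le C$, the function $h$ is continuous and belongs to $H^1(B_1)$.

For $\omega\in\{w,1/w\}$, let $P(s,t)$ be the average of a primitive of $\omega$ over the interval $(s-\kappa|t|,s+\kappa|t|)$. Then $\partial_sP=\omega_{\kappa|t|}$ and $|\partial_tP|\le\kappa\,\omega_{\kappa|t|}$. The field $-\partial_tP\,e_1+\partial_sP\,e_n$ lies in $L^2(B_1)$ and is divergence free. Call it $V$ when $\omega=w$ and $Y$ when $\omega=1/w$. For a fixed small $\kappa>0$ we obtain
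$$
|V|\approx w_{|t|},\qquad \ip V{\nabla h}\approx w_{|t|}^2,\qquad|Y|\le C,\qquad c_1\le\ip Y{\nabla h}\le C_1 .
$$

Define $u=h/c_1$ for $t\ge0$ and $u=h/(4C_1)$ for $t<0$. For $K\ge1$, put
$$
\Phi=KV+Y\chi_{\{t>0\}},\qquad
A=\frac{\Phi\otimes\Phi}{\ip\Phi{\nabla u}}+K\Big(\mathrm{Id}-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big).
$$
Then $A\nabla u=\Phi$. Since $w\ge1$, we have $cK\,\mathrm{Id}\le A\le CK\,\mathrm{Id}$ with $c,C$ independent of $K$. Fix $K$ so large that $\ip{A^{-1}Y}Y\le\frac12$.

Let $v=u+\varphi$ with $\varphi\in H^1_0(B_1)$. Set $S_1=\{t>0,\,v\le0\}$ and $S_2=\{t<0,\,v>0\}$. Since $\int\ip V{\nabla\varphi}=0$ and $\int\ip Y{\nabla(v^+-u^+)}=0$,
$$
\int\ip{A\nabla u}{\nabla\varphi}=\int_{\{t>0\}}\ip Y{\nabla\varphi}=\int_{S_1}\ip Y{\nabla v}-\int_{S_2}\ip Y{\nabla v}.
$$
Using $\ip{A\nabla\varphi}{\nabla\varphi}\pm2\ip Y{\nabla\varphi}\ge-\frac12$, we conclude that
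$$
\F(v)-\F(u)\ge\int_{S_1}\Big(2\ip Y{\nabla u}-\frac32\Big)+\int_{S_2}\Big(\frac12-2\ip Y{\nabla u}\Big)\ge0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For (a), take $w=1+|s|^{-1/p}$. For (b), choose open sets $O_k\supset E$ with $|O_k|\le2^{-k}$, let $f=\sum_k\chi_{O_k}$, and take $w=1+(Mf)^{1/2}$, where $M$ is the Hardy--Littlewood maximal operator. By Coifman and Rochberg \cite{CR}, $w\in\mathcal A_1\subset\mathcal A_2$. Since $w\ge\sqrt k$ on $O_1\cap\dots\cap O_k$, we have $w_t\to\infty$ on $E$ as $t\to0$.
\end{proof}

\section{Regularity of flat free boundaries}\label{S5}

From now on the coefficients belong to $C^{0,\gamma}$.

\begin{definition}
A \emph{two-plane function at $\xi$} is a function $U(x)=\alpha\ip x\nu^+-\beta\ip x\nu^-$, with $\alpha>0$, $\beta\ge0$ and $|\nu|=1$, such that
\begin{equation}\label{plane}
\alpha^2\ip{A_+(\xi)\nu}\nu-\beta^2\ip{A_-(\xi)\nu}\nu=Q(\xi).
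\end{equation}
We say that $u$ is \emph{flat} in $B_s(\xi)$ if $\|u-U(\cdot-\xi)\|_{L^\infty(B_s(\xi))}<\e_0\alpha s$ for some such $U$. Here $\e_0<\frac12$ is the universal constant of the next theorem.
\end{definition}

Note that \eqref{plane} implies $\beta\le C\alpha$ and $Q(\xi)\le\Lambda\alpha^2$.

\begin{theorem}\label{epsreg}
There are universal $\e_0,\gamma',C>0$, and $r_0>0$ as in Theorem \ref{T3}, with the following property. If $\xi\in\Gamma$ and $u$ is flat in $B_s(\xi)$ with $s\le r_0$, then $\Gamma\cap B_{s/4}(\xi)$ is a $C^{1,\gamma'}$ graph, and
$$|\nabla u|\le Cs^{-1}\sup_{B_s(\xi)}|u|\quad\text{a.e. in }B_{s/4}(\xi).$$
\end{theorem}

The theorem will follow by iterating the next lemma. Set $N=3+n/a_0$ and $\rho_*=2^{-(N+2)/\gamma}$.

\begin{lemma}\label{improve}
There is a universal $\e_1\in(0,\frac12)$ such that the following holds. Let $u$ be a minimizer in $B_1$ with $0\in\Gamma$, and let $U$ be a two-plane function at $0$. Suppose that, for some $0<\e\le\e_1$,
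$$
\|u-U\|_{L^\infty(B_1)}\le\e\alpha,\qquad[A_+]_{C^{0,\gamma}}+[A_-]_{C^{0,\gamma}}+\alpha^{-2}[Q]_{C^{0,\gamma}}\le\e^N .
$$
Then $\|u-U'\|_{L^\infty(B_\rho)}\le\frac14\e\alpha\rho$ for some $\rho\in[\e_1,\rho_*]$ and some two-plane function $U'$ at $0$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each $\e_1=1/j$. We omit the index $j$ and normalize $\alpha=1$, $\nu=e:=e_n$. Write $\bar A_\pm=A_\pm(0)$ and $\bar Q=Q(0)$. Along a subsequence, $\bar A_\pm\to A_\pm^\infty$ and $\beta\to\beta_\infty\ge0$. Constants below are independent of $j$, but may depend on the sequence. For $b\ge0$ let $U_b(t)=t^+-bt^-$.

\medskip\noindent\emph{Step 1: trapping.} We claim that, for some $K\ge1$ and all large $j$,
\begin{equation}\label{trap}
U_{b_1}(x_n-K\e)\le u\le U_{b_2}(x_n+K\e)\quad\text{in }B_{3/4},
\end{equation}
where $b_1=b_2=\beta$ if $\beta_\infty>0$, while $b_1=\beta+K\e$ and $b_2=(\beta-K\e)^+$ if $\beta_\infty=0$. In both cases $b_i^2=\beta^2+o(\e)$.

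The claim is clear if $\beta_\infty>0$. Let $\beta_\infty=0$. Then $Q\ge\lambda/2$ by \eqref{plane}. Since $u\le\e$ in $\{x_n\le0\}$, Lemma \ref{basic}(d) gives $u\le0$ in $B_{7/8}\cap\{x_n\le-K_1\e\}$ for some $K_1$. Consider
$$
w_1=u^--\beta(\e-x_n)\ \text{ in }\{x_n<\e\},\qquad w_2=u-\beta(x_n+K_1\e)\ \text{ in }\{x_n<-K_1\e\},
$$
both restricted to $B_{7/8}$. Each $w_i$ is at most $\e$ and is nonpositive on the flat part of the boundary. By Lemma \ref{basic}(a) and (c), $L_-w_i\ge\div\,g_i$, where $g_i=\pm\beta(A_--\bar A_-)e$ has $C^{0,\gamma}$ norm $O(\e^N)$.

Compare $w_i$ with the solution of $L_-w=\div\,g_i$ whose boundary values lie in $[0,\e]$, vanish on the flat part inside $B_{13/16}$, and equal $\e$ on the spherical part. The boundary Schauder estimate \cite[Corollary 8.36]{GT} gives $w_1\le C\e(\e-x_n)$ and $w_2\le C\e|x_n+K_1\e|$ in $B_{3/4}$. Together with $x_n-\e\le u^+\le x_n^++\e$, this proves \eqref{trap}.

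\medskip\noindent\emph{Step 2: the limit away from the plane.} By Lemma \ref{basic}(c) and interior estimates, a subsequence of $(u-U)/\e$ converges locally uniformly in $B_{3/4}\setminus\{x_n=0\}$ to a function $\psi$. It satisfies $\div(A^\infty_\pm\nabla\psi)=0$ in $\{\pm x_n>0\}$. Let $f=\psi$ in $\{x_n>0\}$. In $\{x_n<0\}$, let $f=\psi/\beta_\infty$ if $\beta_\infty>0$, and define $f$ by even reflection if $\beta_\infty=0$. Then $|f|\le K$.

\medskip\noindent\emph{Step 3: comparison.} Let $D=B_R$ with $R<\frac12$. Let $h$ be a fixed Lipschitz function near $\overline D$, smooth up to $\{x_n=0\}$ from each side, with restrictions $h_\pm$ to the two sides. Assume that
\begin{equation}\label{super}
\begin{aligned}
&\div(A_\pm^\infty\nabla h_\pm)<0&&\text{in }\overline D\cap\{\pm x_n\ge0\},\\
&\ip{A_+^\infty e}{\nabla h_+}<\beta_\infty^2\ip{A_-^\infty e}{\nabla h_-}&&\text{on }\overline D\cap\{x_n=0\}.
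\end{aligned}
\end{equation}
Using a cutoff, extend $h$ to $\R^n$. The equation $z=x_n+\e h(x',z)$ defines a function $z(x)=x_n+\e h(x)+O(\e^2)$. Put $b=b_2$ and $W=U_b(z)$. We claim that if $u\le W$ on $\partial D$ for large $j$, then uniformly in $D$
\begin{equation}\label{cmp}
u^+\le W^++o(\e),\qquad\text{and}\qquad u\le W+o(\e)\ \text{ if }\beta_\infty>0 .
\end{equation}

We have $\nabla z(x)=P_\pm(x',z(x))$ in $\{\pm z>0\}$, where
$$
P_\pm=\frac{e+\e\nabla_{x'}h_\pm}{1-\e\,\partial_nh_\pm}=e+\e\nabla h_\pm+O(\e^2)\quad\text{in }C^1 .
$$
For $t>0$ set $\bar A(t)=\bar A_+$ and $p(x',t)=P_+(x',t)$. For $t\le0$ set $\bar A(t)=\bar A_-$ and $p(x',t)=bP_-(x',t/b)$, with $p=0$ if $b=0$. Then $\nabla W=p(x',W)$ almost everywhere. Define
$$
X(x',t)=2\int_0^t\bar A(\tau)p(x',\tau)\,d\tau,\qquad
G(x',t)=\bar Q\chi_{\{t>0\}}-\ip{\bar A(t)p}p-\div_xX .
$$
For every bounded $v\in H^1(D)$, the chain rule gives, with $p=p(x',v)$,
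\begin{equation}\label{field}
\ip{\bar A(v)\nabla v}{\nabla v}+\bar Q\chi_{\{v>0\}}
=\ip{\bar A(v)(\nabla v-p)}{\nabla v-p}+\div\big[X(x',v)\big]+G(x',v).
\end{equation}

We now check that $G(x',\cdot)$ increases between $W(x)$ and $u(x)$ whenever $x\in D$ and $W(x)<u(x)$. By \eqref{trap}, these values of $t$ correspond to heights $z$ within $C\e$ of $x_n$. So \eqref{super} is available, by continuity. For $t\ne0$,
$$
\partial_tG=-2\ip{\bar Ap}{\partial_tp}-2\,\div_x(\bar Ap)=-2\,\div(\bar A\nabla W),
$$
where the last term is evaluated at the point above $x'$ at which $W=t$. Since
$$\div(\bar A_\pm\nabla z)=\e\,\div(A^\infty_\pm\nabla h_\pm)+o(\e),$$
we obtain $\partial_tG\ge c\e$ for $t>0$ and $\partial_tG\ge c\e b$ for $t<0$. At $t=0$, by \eqref{plane} and $b^2=\beta^2+o(\e)$, the jump of $G$ equals
$$
\bar Q-\ip{\bar A_+P_+}{P_+}+b^2\ip{\bar A_-P_-}{P_-}
=2\e\Big(\beta_\infty^2\ip{A^\infty_-e}{\nabla h_-}-\ip{A^\infty_+e}{\nabla h_+}\Big)+o(\e),
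$$
which is positive.

Let $\bar\F$ be the functional in $D$ with coefficients $\bar A_\pm,\bar Q$, and let $v=\min\{u,W\}\in u+H^1_0(D)$. The energies of $u$ and $v$ are bounded, so minimality gives $\bar\F(u)-\bar\F(v)\le C\e^N$. Apply \eqref{field} to $u$ and $v$. The divergence terms have equal integrals, and the quadratic term of $v$ vanishes on $\{u>W\}$. Hence
$$
C\e^N\ge\int_{\{u>W\}}\big(G(x',u)-G(x',W)\big)\ge c\e\int_D\Big((u^+-W^+)^++b\,(W^--u^-)^+\Big).
$$
The functions $u$ and $W$ are bounded in $C^{0,a_0}(\overline D)$. Therefore
$$\sup_D(u^+-W^+)\le C\e^{(N-1)a_0/(n+a_0)}=o(\e).$$
The same holds for $W^--u^-$ if $\beta_\infty>0$. This proves \eqref{cmp}. If the inequalities in \eqref{super} are reversed, the same argument with $b=b_1$ and $v=\max\{u,W\}$ proves the reversed statement.

\medskip\noindent\emph{Step 4: uniform convergence.} Let $B(x)=A_+^\infty$ for $x_n>0$. For $x_n<0$, let $B=\beta_\infty^2A^\infty_-$ if $\beta_\infty>0$, and $B=JA_+^\infty J$ if $\beta_\infty=0$, where $J$ is the reflection in $\{x_n=0\}$. Solutions of $\div(B\nabla h)=0$ are smooth up to $\{x_n=0\}$ from each side, by tangential differentiation. They satisfy
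\begin{equation}\label{flux}
\ip{A_+^\infty e}{\nabla h_+}=\beta_\infty^2\ip{A_-^\infty e}{\nabla h_-}\quad\text{on }\{x_n=0\},
\end{equation}
provided they are even in $x_n$ when $\beta_\infty=0$. In that case all boundary data below are taken even.

The equator $S=\partial B_{1/2}\cap\{x_n=0\}$ has zero capacity, and hence zero harmonic measure for this operator \cite{HKM}. Let $\bar f$ be the solution in $B_{1/2}$ with boundary values $f$, defined by integration against harmonic measure. Choose continuous, uniformly bounded data $g_k$ with $g_k>K$ on $S$, and with $g_k>f$ and $g_k\to f$ off $S$. The corresponding solutions $h_k$ are continuous in $\overline B_{1/2}$ and converge to $\bar f$ locally uniformly.

Fix $k$ and put $h=h_k-\tau(|x_n|+x_n^2)$. Take $\eta>0$ small, then $R$ close to $\frac12$ and $\tau>0$ small. On $\partial D$ we then have $h>K$ where $|x_n|\le\eta$, and $h>f$ where $|x_n|\ge\eta$. If $\beta_\infty=0$, redefine $h$ for $x_n<0$ as
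$$h(x',0)+T\big(|x_n|-x_n^2/2\big),$$
with $T$ so large that $\div(A^\infty_-\nabla h_-)<0$ and $h>K$ on the lower half of $\partial D$.

In both cases \eqref{super} holds. Moreover $u\le W$ on $\partial D$ for large $j$: this follows from \eqref{trap} where $h>K$, and from Step 2 elsewhere. Thus \eqref{cmp} holds. The redefinition changes $(x_n+\e h)^+$ only by $O(\e^2)$. Let $j\to\infty$, then $\tau\to0$, then $k\to\infty$, and argue symmetrically from below. We obtain, uniformly in $B_{1/4}$,
\begin{equation}\label{unif}
u^+=(x_n+\e\bar f)^++o(\e),\qquad\text{and}\qquad u=U_\beta(x_n+\e\bar f)+o(\e)\ \text{ if }\beta_\infty>0 .
\end{equation}

\medskip\noindent\emph{Step 5: the new two-plane function.} We have $\bar f(0)=0$. If $\beta_\infty>0$, this follows from $u(0)=0$. If $\beta_\infty=0$, then $u(0)=0$ gives $\bar f(0)\le0$, while $\bar f(0)<0$ would give $u^+=o(\e)$ in some $B_{c\e}$, contrary to Lemma \ref{basic}(d). Therefore
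$$
\bar f(x)=\ip qx+a_+x_n^+-a_-x_n^-+O(|x|^2),\qquad q\perp e .
$$
Set $\nu'=(e+\e q)/|e+\e q|$. If $\beta_\infty>0$, set $\beta'=\beta(1+\e a_-)$.

If $\beta_\infty=0$, then \eqref{trap} gives $|u^--\beta x_n^-|\le K\e x_n^-+o(\e)$. So $|\psi|\le K|x_n|$ in $\{x_n<0\}$, and by boundary regularity $\psi=ax_n+O(|x|^2)$ there, for some $a\in\R$. Combining these facts with Step 2,
$$u^-=(\beta+\e a)x_n^-+O(\e|x|^2)+o(\e)\quad\text{in }B_{1/4}.$$
We set $\beta'=(\beta+\e a)^+$. Since $u^-\ge0$, the expansion remains true with $\beta'$ in place of $\beta+\e a$. Also $\beta'^2=\beta^2+o(\e)$.

In both cases, define $\alpha'>0$ from $\beta'$ and $\nu'$ by \eqref{plane}. By \eqref{flux} at the origin,
\begin{align*}
\alpha'^2\ip{\bar A_+\nu'}{\nu'}&=\ip{\bar A_+e}e+2\e\beta_\infty^2\ip{A_-^\infty e}{q+a_-e}+o(\e)\\
&=\ip{\bar A_+e}e+2\e\ip{A_+^\infty e}{q+a_+e}+o(\e).
\end{align*}
Hence $\alpha'=1+\e a_++o(\e)$. By \eqref{unif}, the resulting two-plane function satisfies $|u-U'|\le C\e|x|^2+o(\e)$ in $B_{1/4}$. Fix $\rho\le\rho_*$ with $C\rho\le\frac18$. The conclusion of the lemma then holds for large $j$, a contradiction.
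\end{proof}

\begin{proof}[Proof of Theorem \ref{epsreg}]
Rescale so that $\xi=0$, $s=1$ and $\alpha=1$. Before rescaling we had $\alpha^2\ge Q_0/\Lambda$, so the seminorms of the new coefficients add up to at most $\e_0^N$ if $r_0$ is small.

Every $y\in\Gamma\cap B_{1/2}$ satisfies $|\ip y\nu|\le C\e_0$. This follows from $u(y)=0$ if $\beta^2\ge\lambda/(2\Lambda)$. Otherwise $Q\ge\lambda/4$, and we use Lemma \ref{basic}(d) as in Step 1. Keep $\beta,\nu$ and adjust $\alpha$ by $O(\e_0)$ so that \eqref{plane} holds at $y$. Then the hypotheses of Lemma \ref{improve} hold in $B_{1/2}(y)$, after rescaling, with $\e=C_0\e_0$.

Each application of the lemma changes $U$ by at most $2\e\alpha/\e_1$ in $L^\infty(B_1)$. So $\alpha'\ge\alpha/2$ if $\e_0$ is small. By the choice of $\rho_*$, the hypotheses hold again in the smaller ball with $\e/2$. We iterate, and define $\gamma'$ by $\e_1^{\gamma'}=\frac12$. The successive functions converge to a two-plane function $U_y$ at $y$, with $\|U_y-U\|_{L^\infty(B_1)}\le C\e_0$ and
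\begin{equation}\label{expan}
|u(x)-U_y(x-y)|\le C\e_0|x-y|^{1+\gamma'}\quad\text{in }B_{1/2}(y).
\end{equation}
Let $\nu_y$ be the direction of $U_y$. The argument of the previous paragraph shows that $\Gamma\cap B_r(y)$ lies in the strip $|\ip{x-y}{\nu_y}|\le C\e_0r^{1+\gamma'}$ for $r\le\frac14$, with $u>0$ on one side and $u\le0$ on the other. As this holds for all such $y$, the set $\Gamma\cap B_{1/4}$ is a $C^{1,\gamma'}$ graph.

Finally, let $x\in B_{1/4}\setminus\Gamma$ and $d=\dist(x,\Gamma)$. By \eqref{expan}, $|u|\le Cd$ in $B_d(x)$, where $u$ solves a single equation. Hence $|\nabla u(x)|\le C$. Since $\sup_{B_1}|u|\ge\frac12$, the proof is complete.
\end{proof}

\section{Geometric estimates of the singular set}\label{S6}

We now prove Theorem \ref{T3}. In the first four lemmas the coefficients are \emph{constant}, with $Q\ge0$. We write $L$ for the operator equal to $L_+$ in $\{u>0\}$ and to $L_-$ in $\{u<0\}$.

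\begin{lemma}[Stability]\label{stab}
Let $u$ be a minimizer in $B_1$. For every $\varphi\in C_c^\infty(B_{3/4}\cap\{u\ne0\})$,
$$
\int|\nabla u|\,L\varphi\le C\,\|\nabla u\|_{L^2(B_{7/8})}\|\nabla\varphi\|_{L^2}.
$$
\end{lemma}

\begin{proof}
Let $|e|=1$ and let $\zeta\in C_c^\infty(B_{7/8})$ equal $1$ in $B_{13/16}$. Set $\Psi_t(x)=x+t\zeta(x)e$ and $u_t=u\circ\Psi_t^{-1}$. With energies computed in $B_{7/8}$, and $A=A_\pm$ according to the sign of $u$,
\begin{equation}\label{inner}
\F(u_t)=\int\Big\{\ip{A\,D\Psi_t^{-T}\nabla u}{D\Psi_t^{-T}\nabla u}+Q\chi_{\{u>0\}}\Big\}(1+t\,\partial_e\zeta)\,dx .
\end{equation}
This is a smooth function of $t$ with a minimum at $t=0$, and its volume term is affine in $t$. So $\F(u_t)\le\F(u)+Ct^2\|\nabla u\|^2_{L^2(B_{7/8})}$.

Let $v_t=\max\{u,u_t\}$. Since $\F(v_t)+\F(\min\{u,u_t\})=\F(u)+\F(u_t)$, minimality gives $\F(v_t)\le\F(u_t)$. For small $t>0$, the functions $u$, $v_t$ and $v_t+t\varphi$ have the same strict sign on $\operatorname{supp}\varphi$. There $u_t(x)=u(x-te)$ and $Lu=0$. Hence
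$$
0\le\F(v_t+t\varphi)-\F(u)\le Ct^2\|\nabla u\|^2_{L^2(B_{7/8})}-2t\int(u_t-u)^+L\varphi+\Lambda t^2\|\nabla\varphi\|_{L^2}^2 .
$$
Divide by $t^2$ and let $t\downarrow0$ to get
$$2\int(\partial_eu)^-L\varphi\le C\|\nabla u\|_{L^2(B_{7/8})}^2+\Lambda\|\nabla\varphi\|^2_{L^2}.$$
The average of $(\partial_eu)^-$ over $e$ is $c_n|\nabla u|$. Replacing $\varphi$ by its positive multiples and optimizing gives the result.
\end{proof}

\begin{lemma}[Rigidity]\label{rigid}
Let $u\not\equiv0$ be a minimizer in $B_4$ with $0\in\Gamma(u)$. If $L|\nabla u|=0$ in $\{u\ne0\}$, then $u$ is a two-plane function near $0$.
\end{lemma}

\begin{proof}
In a component of $\{u\ne0\}$, each $|\partial_eu|$ is a subsolution, and their average over $e$ is a solution. So each $|\partial_eu|$ is a solution, and it is either positive or identically zero. Taking $e$ orthogonal to $\nabla u$ at one point, we see that $u$ depends locally on one variable. Hence $u$ coincides in the component with an affine function $\ell$. The component is open and closed in $B_4\cap\{\ell>0\}$ or in $B_4\cap\{\ell<0\}$, so it equals this cap.

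The caps are disjoint. Those meeting a fixed smaller ball have volume bounded below, so they are finitely many. If the closures of two caps meet inside $B_4$, the caps are complementary. Near any point $y\in B_4$ on the flat face of a cap, we therefore have
$$u=a\ip{x-y}\nu^++b\ip{x-y}\nu^-,\qquad a\ge b,\quad(a,b)\ne(0,0).$$
The case $a\le0$ contradicts Lemma \ref{basic}(c) and the strong maximum principle. The case $b>0$ is excluded because the $L_+$-harmonic replacement would have less energy. Thus $a>0\ge b$. The vanishing of the derivative of \eqref{inner} at $t=0$, with $e=\nu$ and $\zeta$ supported near $y$, is exactly \eqref{plane} with $\alpha=a$ and $\beta=-b$.

If $Q>0$, then $0\in\partial\{u>0\}$ lies on a face, by local finiteness. If $Q=0$, then $\beta>0$, so two complementary caps fill $B_4$ up to their common face. This face contains $0$ because $u(0)=0$.
\end{proof}

\begin{lemma}\label{dich}
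Given $\theta>0$, there is $\kappa>0$ such that the following holds. Let $u\in L^2(B_8)$ be a minimizer with $0\in\Gamma(u)$ which is flat in no ball $B_s$, $s<1$. Then either
$$\int_{B_2}u^2\le\theta\int_{B_8}u^2,$$
or there is $\varphi\in C_c^\infty(B_4)$ with
$$
\dist(\operatorname{supp}\varphi,\{u=0\})\ge\kappa,\qquad\|\nabla\varphi\|_{L^2}\le1,\qquad\int|\nabla u|\,L\varphi\ge\kappa\|u\|_{L^2(B_8)} .
$$
\end{lemma}

\begin{proof}
Let $u_j$ be counterexamples for $\kappa=1/j$, normalized by $\|u_j\|_{L^2(B_8)}=1$. The constants $Q_j$ are bounded, by Lemma \ref{basic}(a) and (d). By Lemma \ref{comp}, a subsequence converges to a minimizer $u$ with $0\in\Gamma(u)$ and $\int_{B_2}u^2\ge\theta$.

Any $\varphi\in C_c^\infty(B_4\cap\{u\ne0\})$ with $\|\nabla\varphi\|_{L^2}\le1$ satisfies the first two requirements for large $j$, and $u_j\to u$ in $C^1$ on its support. So $\int|\nabla u|L\varphi\le0$. The same holds for $-\varphi$. By Lemma \ref{rigid}, $u$ is a two-plane function in some $B_s$, $s<1$. Then $u_j$ is flat in $B_s$ for large $j$, a contradiction.
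\end{proof}

\begin{lemma}\label{decay}
Let $u$ be a minimizer in $B_1$. Let $T$ be the set of $\xi\in\Gamma(u)\cap\overline B_{1/2}$ such that $u$ is flat in no ball $B_s(\xi)$, $s<\frac14$. With $r_k=2^{-k}$,
$$
S_k:=r_k^{-4}\int_{\{\dist(x,T)<r_k\}}u^2\,dx\longrightarrow0\quad\text{as }k\to\infty .
$$
\end{lemma}

\begin{proof}
For $k\ge6$, choose a maximal $r_k$-separated set $\{\xi_{k,i}\}_i$ in $T$, and put
$$a_{k,i}=r_k^{-2}\|u\|_{L^2(B_{8r_k}(\xi_{k,i}))}.$$
The balls $B_{2r_k}(\xi_{k,i})$ cover $\{\dist(x,T)<r_k\}$, and bounded overlap gives $\sum_ia_{k,i}^2\le C_nS_{k-3}$. Apply Lemma \ref{dich} to $u(\xi_{k,i}+r_kx)/r_k$ with $\theta=1/(2C_n)$. Let $I_k$ be the set of indices for which the first alternative fails. Then
\begin{equation}\label{rec}
S_k\le\frac12S_{k-3}+\sum_{i\in I_k}a_{k,i}^2 .
\end{equation}
For $i\in I_k$, rescale the test function $\varphi$ of that lemma to
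$$\varphi_{k,i}(x)=r_k^{1-n/2}\varphi\big((x-\xi_{k,i})/r_k\big).$$
It is supported in $B_{4r_k}(\xi_{k,i})\subset B_{3/4}$ and satisfies
$$
\|\nabla\varphi_{k,i}\|_{L^2}\le1,\qquad\int|\nabla u|\,L\varphi_{k,i}\ge\kappa\,a_{k,i}.
$$
On its support, $\kappa r_k\le\dist(x,\{u=0\})\le4r_k$. Hence the supports have overlap bounded by a constant $C(n,\kappa)$, \emph{over all $k$ and $i$ simultaneously}. Lemma \ref{stab}, applied to any finite sum $\sum a_{k,i}\varphi_{k,i}$, yields
$$
\kappa\sum a_{k,i}^2\le C\,\|\nabla u\|_{L^2(B_{7/8})}\Big(C(n,\kappa)\sum a_{k,i}^2\Big)^{1/2}.
$$
Thus $\sum_k\sum_{i\in I_k}a_{k,i}^2<\infty$, and \eqref{rec} gives $S_k\to0$.
\end{proof}

We return to variable coefficients.

\begin{lemma}[Covering]\label{cover}
There is a universal $\rho_0\in(0,\frac14)$ such that the following holds. Let $u\in L^2(B_1)$ be a minimizer with $0\in\Gamma$, and assume that $\operatorname{osc}A_\pm\le\rho_0$ and $\operatorname{osc}Q\le\rho_0\inf Q$. Let $T'$ be the set of $\xi\in\Gamma\cap\overline B_{1/2}$ such that $u$ is flat in no ball $B_s(\xi)$, $\rho_0<s<\frac14$. Then there are $\rho\in[\rho_0,\frac14]$ and finitely many points $\xi_i\in T'$ with
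$$
T'\subset\bigcup_i\overline B_{\rho/2}(\xi_i),\qquad\sum_i\rho^{-4}\int_{B_\rho(\xi_i)}u^2\le\frac14\int_{B_1}u^2 .
$$
\end{lemma}

\begin{proof}
Let $u_j$ be counterexamples for $\rho_0=1/j$, with $\|u_j\|_{L^2(B_1)}=1$ and corresponding sets $T_j'\neq\emptyset$. As before, the functions $Q_j$ are bounded. So a subsequence of $u_j$ converges to a minimizer $u$ with constant coefficients. Let $T$ be the set associated with $u$ in Lemma \ref{decay}.

Every limit $\xi$ of points $\xi_j\in T_j'$ lies in $T$. Indeed, $\xi\in\Gamma(u)$. If $u$ were flat in $B_s(\xi)$ with $s<\frac14$, then $u_j$ would be flat in $B_s(\xi_j)$ for large $j$, since flatness is defined by a strict inequality.

Fix $k$ and let $\rho=r_k/2$. For large $j$, the set $T_j'$ lies in $\{\dist(x,T)<\rho\}$. A maximal $\rho/2$-separated subset $\{\xi_i\}$ of $T_j'$ gives a covering of the required form, with
$$
\sum_i\rho^{-4}\int_{B_\rho(\xi_i)}u_j^2\le C r_k^{-4}\int_{\{\dist(x,T)<r_k\}}u_j^2\longrightarrow CS_k\quad\text{as }j\to\infty .
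$$
By Lemma \ref{decay}, we may choose $k\ge6$ with $CS_k<\frac14$. This is a contradiction for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Sigma$ be the set of points of $\Gamma$ having no neighborhood in which $\Gamma$ is a $C^{1,\gamma'}$ hypersurface and $u$ is Lipschitz. It is relatively closed, and (i) holds by Lemma \ref{basic}(c) and Schauder estimates.

Decrease $r_0$ so that the oscillation hypotheses of Lemma \ref{cover} hold in every ball of radius at most $r_0$. Define $\delta\in(0,\frac12)$ by $\rho_0^\delta=\frac12$. For a ball $B$ of radius $r_B$, set
$$
w(B)=r_B^{-4-\delta}\int_Bu^2,\qquad m_B=\big(r_B^{2+\delta-n}\,w(B)\big)^{1/2}.
$$
By Lemma \ref{basic}(a), $|u|\le Cm_Br_B$ in $\frac34B$.

We build a tree $\mathcal T$ of balls centered on $\Gamma$, with root $B_r(Z)$. The children of $B$ are the balls $B_\rho(\xi_i)$ given by Lemma \ref{cover}, rescaled to $B$. They are contained in $B$, and their radii lie in $[\rho_0r_B,r_B/4]$. By the choice of $\delta$, their weights add up to at most $\frac12w(B)$. Therefore
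\begin{equation}\label{tree}
\sum_{B\in\mathcal T}w(B)\le2w(B_r(Z))\le C\,m^2r^{n-2-\delta}.
\end{equation}
Call a point $\xi\in\Gamma\cap\frac12\overline B$ \emph{settled in $B$} if $u$ is flat in $B_s(\xi)$ for some $s\in(\rho_0r_B,r_B/4)$. If $\xi$ is not settled in $B$, then $\xi\in\frac12\overline{B'}$ for a child $B'$ of $B$.

\medskip\noindent\emph{Proof of (ii).} By Theorem \ref{epsreg}, points of $\Sigma$ are never settled. So $\Sigma\cap B_{r/2}(Z)$ is covered by the balls of $\mathcal T$ with radius in $[t,t/\rho_0]$. By Lemma \ref{basic}(a) and (d), each of these has $w(B)\ge cQ_0t^{n-2-\delta}$. By \eqref{tree}, their number is at most $Cm^2(r/t)^{n-2-\delta}$, and the volume estimate follows. For $n=2$, this number is less than one when $t$ is small, so $\Sigma=\emptyset$.

\medskip\noindent\emph{Proof of (iii).} Let $x\in B_{r/8}(Z)\setminus\Gamma$ and $d=\dist(x,\Gamma)$, and let $\xi\in\Gamma$ be a nearest point. Starting from the root, follow a chain of balls $B\in\mathcal T$ with $\xi\in\frac12\overline B$. Stop at the first ball in which $\xi$ is settled or $d\ge\rho_0r_B/8$. Along the chain we have $d\le r_B/8$, so $B_d(x)\subset\frac34B$.

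If $d\ge\rho_0r_B/8$ in the last ball, the interior gradient estimate in $B_d(x)$ gives $|\nabla u(x)|\le Cm_B$. Otherwise $u$ is flat in a ball $B_s(\xi)\subset\frac34B$ with $s>\rho_0r_B>4d$, and Theorem \ref{epsreg} gives the same bound. Since $|\Gamma|=0$ by Theorem \ref{T1},
$$
|\nabla u|\le C\sup_{B\in\mathcal T}m_B\,\chi_B\quad\text{a.e. in }B_{r/8}(Z).
$$
If $n=2$, then $m_B^2=r_B^\delta w(B)\le Cm^2$ by \eqref{tree}. If $n\ge3$ and $p=\frac{2n}{n-2-\delta}$, then $m_B^p\,r_B^n=w(B)^{p/2}$. Since $p\ge2$, we conclude from \eqref{tree} that
$$
\int_{B_{r/8}(Z)}|\nabla u|^p\le C\sum_{B\in\mathcal T}w(B)^{p/2}\le C\big(m^2r^{n-2-\delta}\big)^{p/2}=C\,m^pr^n.\qedhere
$$
\end{proof}

\end{document}
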